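\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\def\op{\operatorname}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\te{\theta}
\def\g{\Gamma}
\def\gq{\Gamma_{\Q}}
\def\kb{\overline K}
\def\kh{K^h}
\def\kx{K[x]}
\def\oo{\mathcal O}
\def\dd{\mathfrak d}
\def\vv{\mathfrak v}
\def\vol{\op{vol}}
\def\wt{\op{wt}}

\title[Computation of limit key polynomials]{Computation of limit key polynomials by Frobenius iteration}
\author{Claude}
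\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(K,v)$ be a real valued field of residue characteristic $p>0$ and finite transcendence degree over its prime field. After a precomputation depending only on the field and the precision, we compute the Okutsu invariants of any separable polynomial which is irreducible over the henselization in polynomially many operations, whatever its defect. The algorithm returns exact limit key polynomials at all jumps of these invariants that the precision resolves.

The precomputation needs a single real number attached to $(K,v)$, and this number is also necessary. For valuations of any rank on such fields, finitely many real numbers suffice to factorize over the henselization all separable polynomials without independent defect.
\end{abstract}

\maketitle

\section*{Introduction}

Ore proposed to find the decomposition of a prime in a number field by alternating Newton polygons and residual factorizations \cite{ore}. MacLane carried out this plan over any discretely valued field, by means of key polynomials \cite{mcl}. Okutsu described the same polynomials as best approximations of given degree to a root \cite{Ok}, and the work of Montes turned these ideas into the OM algorithm \cite{HN}.

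The theory was extended to arbitrary valued fields $(K,v)$ by Vaqui\'e \cite{Vaq} and by Herrera Govantes, Mahboub, Olalla Acosta and Spivakovsky \cite{hmos}. The algorithm does not extend with it. It may improve a key polynomial infinitely often without increasing its degree, and the next relevant polynomial, a \emph{limit key polynomial}, lies beyond all these steps. Such infinite families are unavoidable when the polynomial has \emph{defect}; see \cite{CMT} for an example over a function field in two variables.

Moraes de Oliveira and Nart singled out these limit steps as the chief difficulty in the design of a general OM algorithm, and computed the residual polynomial operators of the valuations in which they do not occur \cite{MN}. Alberich-Carrami\~nana, Gu\`ardia, Nart, Poteaux, Ro\'e and Weimann restated the general problem as open \cite{AGNPRW}. They obtained an irreducibility test when the residue characteristic $p$ does not divide the degree, and a factorization algorithm in rank one when $p$ is zero or exceeds the degree. Under these hypotheses no defect has to be computed.

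In this paper we give an algorithm which passes through limit steps, with no hypothesis on the defect. To our knowledge, it is the first one with a complexity bound. Suppose that $v$ has rank one and $p>0$, and let $f\in\kx$ be separable, monic and integral, of degree $n$. Instead of a valuation on $\kx$, we improve a norm on the whole algebra $\kx/(f)$, by raising to the $p$-th power. This is a problem of linear algebra as soon as elements of $K$ can be expanded in an almost orthogonal basis over the $p$-th powers, which we call a \emph{Frobenius basis}. We prove three results.

\begin{itemize}
\item For all $m<n$, the supremum of the values of the monic polynomials of degree $m$ at the roots of $f$ is computed with certified error in polynomially many operations (Theorem \ref{main}). If $f$ is irreducible over the henselization $\kh$, these numbers give its Okutsu invariants, and at each jump of the invariants the algorithm returns an exact ordinary or limit key polynomial (Theorem \ref{keys}).

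\item Frobenius bases exist for every such valuation on a field of finite transcendence degree over $\F_p$ or $\Q$ (Theorem \ref{existence}). They can be computed from one real number, the \emph{Frobenius volume} of $(K,v)$. Thus, one number gives access to the above suprema for all polynomials over $K$. Conversely, these suprema determine the number effectively, and the valuation alone does not (Theorem \ref{onereal} and Example \ref{type4}).

\item For a valuation of any rank $r$ on such a field, at most $r$ real numbers suffice to factorize over $\kh$ every separable polynomial without \emph{independent} defect (Theorem \ref{factor}). This includes all defectless polynomials. It includes all separable polynomials over certain fields for which every non-trivial finite extension of $\kh$ has defect (Corollary \ref{irrational}).
\end{itemize}

These results do not settle every aspect of the problem. The complexity bounds concern rank one, and they count field operations rather than bit operations. Key polynomials which produce no jump of the real invariants are not detected (Remark \ref{zerolength}). The precomputation and the factorization algorithm involve searches for which we give no time bound.

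The use of Frobenius to compute integral closures of affine algebras is due to Leonard and Pellikaan \cite{LP} and to Singh and Swanson \cite{SS}. There, the iteration stops because the relevant valuations are discrete. Its contracting effect over perfect non-discrete fields is familiar from almost ring theory \cite{GR}. What we add is the control of the error over imperfect fields with defect and in mixed characteristic, and the consequences listed above.

Sections \ref{secNorms} and \ref{secBases} contain the linear algebra and the construction of Frobenius bases. The iteration is analyzed in section \ref{secIter} and applied to key polynomials in section \ref{secKeys}. Section \ref{secVol} deals with the Frobenius volume, and section \ref{secFact} with factorization.

\section{Norms on finite algebras}\label{secNorms}

In sections \ref{secNorms}--\ref{secVol}, the valuation $v$ is non-trivial, with value group $\g\subset\R$, valuation ring $\oo$, and residue field $k$ of characteristic $p>0$. If $\op{char}K=p$, then $v(p)=\infty$. We fix an extension of $v$ to an algebraic closure $\kb$, with value group $\gq=\g\otimes\Q$. It determines a henselization $\kh$, in which $K$ is dense.

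An \emph{operation} is an arithmetic operation in $K$, an evaluation of $v$, or an addition, comparison or division by an integer in $\gq$.

\subsection{Split norms}
A \emph{norm} on a finite-dimensional $K$-vector space $V$ is a mapping $\al\colon V\to\R\cup\{\infty\}$, finite outside $0$, such that
$$
\al(ca)=v(c)+\al(a),\qquad \al(a+a')\ge\min\{\al(a),\al(a')\}.
$$
For $\eta\ge0$, a basis $u_1,\dots,u_n$ is \emph{$\eta$-orthogonal} if
$$
\al\left(\sum\nolimits_i c_iu_i\right)\le\min_i\al(c_iu_i)+\eta,\qquad\forall\,c_1,\dots,c_n\in K.
$$
It is \emph{orthogonal} if this holds for $\eta=0$, and then $\al$ is said to be \emph{split}. A split norm is stored as an orthogonal basis together with its values. In our algorithms these values always belong to $\gq$.

Let $u_1,\dots,u_N$ span $V$, and let $r_1,\dots,r_N$ be real weights. The norm \emph{generated} by the pairs $(u_i,r_i)$ is the least norm $\al$ such that $\al(u_i)\ge r_i$ for all $i$.

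\begin{lemma}\label{gauss}
Let $V=K^n$.
\begin{enumerate}
\item The norm $\al$ generated by $N$ pairs $(u_i,r_i)$ exists and has a triangular orthogonal basis. Every $a\in V$ can be written as $\sum c_iu_i$, with $v(c_i)+r_i\ge\al(a)$ for all $i$.
\item If the linear forms $\ell_1,\dots,\ell_N$ span the dual of $V$, then $a\mapsto\min_i\{v(\ell_i(a))+r_i\}$ is a split norm.
\end{enumerate}
In both cases, an orthogonal basis is found in $O(Nn^2)$ operations.
\end{lemma}

\begin{proof}
Let $u_{i,n}$ be the last coordinate of $u_i$, and choose $i$ with $v(u_{i,n})-r_i$ minimal. Replace each other vector $u_j$ with $u_j-cu_i$, where $c=u_{j,n}/u_{i,n}$. Since $v(c)+r_i\ge r_j$, the old and the new pairs impose the same conditions on a norm. Put $u_i$ aside and repeat with the previous coordinate. We end with a triangular basis $(u'_i)$ with weights $r'_i$, and $\sum c_iu'_i\mapsto\min\{v(c_i)+r'_i\}$ is the least admissible norm. Undoing the replacements gives the last statement of (1).

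For (2), apply this process to the pairs $(\ell_i,-r_i)$. No replacement changes the function $\min_i\{v(\ell_i(a))+r_i\}$. We end with a basis of linear forms, whose dual basis is orthogonal.
\end{proof}

For a norm $\al$ on $K^n$ and a basis $U=(u_1,\dots,u_n)$, we write
$$
\al[U]=\sum\nolimits_i\al(u_i)-v(\det U),\qquad \vol(\al)=\sup\nolimits_U\al[U].
$$

\begin{lemma}\label{volume}
If $U$ is $\eta$-orthogonal, then $\vol(\al)\le\al[U]+n\eta$. If $\vol(\al)\le\al[U]+\eta$, then $U$ is $\eta$-orthogonal.
\end{lemma}

\begin{proof}
Let $U$ be $\eta$-orthogonal, and let $u'_j=\sum_ic_{ji}u_i$ be another basis. Then $v(c_{ji})\ge\al(u'_j)-\al(u_i)-\eta$, and the expansion of $\det(c_{ji})$ gives $\al[U']\le\al[U]+n\eta$.

For the second statement, take $a=\sum c_iu_i$ and an index with $c_i\ne0$. Replacing $u_i$ with $a$ increases $\al[U]$ by $\al(a)-\al(c_iu_i)$. Hence, this difference is at most $\eta$.
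\end{proof}

\subsection{Algebra norms}
Let $f\in\oo[x]$ be monic and separable, of degree $n\ge2$, with roots $\te_1,\dots,\te_n\in\kb$. We denote
$$
A=\kx/(f),\qquad \delta=v(\op{disc}f),\qquad w(a)=\min_j v(a(\te_j)).
$$
We identify $A$ with the space of polynomials of degree less than $n$, with basis $1,x,\dots,x^{n-1}$. The value $w(a)$ can be read from the Newton polygon of the characteristic polynomial of $a$.

An \emph{algebra norm} on $A$ is a norm such that $\al(1)\ge0$ and $\al(aa')\ge\al(a)+\al(a')$. The mapping $w$ is an algebra norm, and $w(a^p)=pw(a)$. In general, it is not split.

\begin{lemma}\label{closure}
Let $\be\le w$ be a split norm on $A$. In $O(n^4\log n)$ operations we can compute a split algebra norm $\hat\be$ with $\be\le\hat\be\le w$, and an orthogonal basis of it formed by monic polynomials of degrees $0,\dots,n-1$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthogonal basis for $\be$. Give each monomial $e^\nu=e_1^{\nu_1}\cdots e_n^{\nu_n}$ the weight $r_\nu=\sum\nu_i\be(e_i)$. For $N\ge1$, let $\be_N$ be the norm generated by the pairs $(e^\nu,r_\nu)$ with $|\nu|\le N$. Clearly, $\be\le\be_N\le w$.

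The characteristic polynomial of $e_i$ yields a relation
$$
e_i^n=\sum\nolimits_{l=1}^nc_le_i^{n-l},\qquad v(c_l)\ge l\,w(e_i)\ge l\,\be(e_i).
$$
Take $N\ge n^2$. If $|\nu|>N$, then some $\nu_i$ is at least $n$. By induction on $|\nu|$, we get $\be_N(e^\nu)\ge r_\nu$ for all $\nu$. By the last statement of Lemma \ref{gauss}(1), $\be_N$ is an algebra norm.

The same statement shows that, for every $N$, the norm $\be_{2N}$ is generated by the pairwise products of the elements of an orthogonal basis of $\be_N$, weighted by the sums of their values. Thus, doubling $N$ costs $O(n^4)$ operations, and we double $O(\log n)$ times. The final basis is triangular, and we scale it to be monic.
\end{proof}

\section{Frobenius bases}\label{secBases}

A family $b=(b_1,\dots,b_q)$ in $K^*$ determines a mapping
$$
\Phi\colon K^q\longrightarrow K,\qquad \Phi(c)=b_1c_1^p+\cdots+b_qc_q^p.
$$

\begin{definition}
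The family $b$ is \emph{$\ep$-independent} if $v(\Phi(c))\le\min_jv(b_jc_j^p)+\ep$ for all $c\in K^q$.

Let $\ep\in\gq$ and $\tau\in\gq\cup\{\infty\}$ satisfy
$$
\tau>0,\qquad 0\le2\ep\le\tau,\qquad \ep+\tau\le v(p).
$$
An $\ep$-independent family is a \emph{Frobenius basis} of type $(\ep,\tau)$ if for every $a\in K$ there exists $c\in K^q$ with $v(a-\Phi(c))\ge v(a)+\tau$. Any such $c$ is an \emph{expansion} of $a$.
\end{definition}

For instance, the single element $1$ is a Frobenius basis of type $(0,\infty)$ of any perfect field of characteristic $p$, and of type $(0,v(p))$ of any perfectoid field. The elements $1,p,\dots,p^{p-1}$ form a Frobenius basis of type $(0,v(p))$ of $\Q$ and of $\Q_p$.

We shall often use the inequality
\begin{equation}\label{binomial}
v\left(\left(\sum\nolimits_i y_i\right)^p-\sum\nolimits_i y_i^p\right)\ge v(p)+p\min_iv(y_i),
\end{equation}
which also holds for any algebra norm on $A$. For a Frobenius basis we have $v(p)-\ep\ge\tau$, so that (\ref{binomial}) and the $\ep$-independence give
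\begin{equation}\label{additive}
v\left(\Phi\left(\sum\nolimits_iu_i\right)-\sum\nolimits_i\Phi(u_i)\right)\ge\tau+\min_iv(\Phi(u_i)),\qquad u_i\in K^q.
\end{equation}

\subsection{Improvement of a Frobenius basis}
Let $b$ be a Frobenius basis of type $(\ep_0,\tau)$. By (\ref{additive}), the formula
$$
N_b(c)=v(\Phi(c))/p
$$
defines a norm on $K^q$. The canonical basis is $(\ep_0/p)$-orthogonal, so that $N_b$ has finite volume.

\begin{definition}
The real number $\vv=\vol(N_b)$ is the \emph{Frobenius volume} of $(K,v)$ with respect to $b$.
\end{definition}

By Lemma \ref{volume}, the norm $N_b$ has $\eta$-orthogonal bases for all $\eta>0$. Hence, the next lemma shows that $\ep$ can be made arbitrarily small, with the other parameters fixed.

\begin{lemma}\label{improve}
Let $\ep\in\gq$, with $0\le4\ep\le\tau$, and let $u_1,\dots,u_q$ be an $(\ep/p)$-orthogonal basis for $N_b$. Then, the elements $b'_i=\Phi(u_i)$ form a Frobenius basis of type $(\ep,\tau/2)$. An expansion for $b'$ is obtained from an expansion for $b$ by a linear change of coordinates.
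\end{lemma}

\begin{proof}
Take $c=\sum y_iu_i\ne0$, and let $M=\min_iv(b'_iy_i^p)=p\min_iN_b(y_iu_i)$. By the hypothesis and (\ref{additive}),
$$
v(\Phi(c))\le M+\ep,\qquad v\left(\Phi(c)-\sum\nolimits_i b'_iy_i^p\right)\ge M+\tau.
$$
Hence, $b'$ is $\ep$-independent. If $c$ is an expansion of $a$, then $M\ge v(a)-\ep$, so that $v(a-\sum b'_iy_i^p)\ge v(a)+\tau-\ep$.
\end{proof}

\subsection{Existence of Frobenius bases}

\begin{theorem}\label{existence}
Let $K_0\subset K$ be a subfield, possibly trivially valued, having a Frobenius basis of type $(0,\tau_0)$ with $q_0$ elements. If $K/K_0$ has finite transcendence degree $d$, then $K$ has a Frobenius basis with at most $p^dq_0$ elements.

In particular, this applies if $K$ has finite transcendence degree over $\Q$, over $\Q_p$, or over a perfect field of characteristic $p$.
\end{theorem}

\begin{proof}
We may suppose that $\tau_0$ is finite. We claim that, for $\sigma<\tau_0$, a $\sigma$-independent family $a_1,\dots,a_N$ in $K$ has $N\le p^dq_0$.

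By continuity, $\sigma$-independence and Frobenius bases of type $(0,\tau_0)$ are preserved by completion. Thus, to prove the claim we may replace $K_0$ with its completion, and $K$ with its compositum with this completion. Then, every finite-dimensional $K_0$-subspace of $K$ has $\eta$-orthogonal bases for all $\eta>0$ \cite[Secs. 2.3.3, 2.6.2]{BGR}. Fix $\eta>0$ with $(p+1)\eta<\tau_0-\sigma$.

Let $V_T$ be the $K_0$-span of the monomials of degree at most $T$ in $a_1,\dots,a_N$. For large $T$, its dimension $h(T)$ is a polynomial in $T$ of degree at most $d$. Hence, it suffices to show that $Nh(T)\le q_0\,h(pT+1)$ for all $T$.

Take $\eta$-orthogonal bases $(u_i)$ of $V_T$ and $(u'_l)$ of $V_{pT+1}$, and write
$$
a_su_i^p=\sum\nolimits_lm_{sil}\,u'_l,\qquad m_{sil}\in K_0,\quad v(m_{sil}u'_l)\ge v(a_su_i^p)-\eta.
$$
Let $\la_{sil}\in K_0^{q_0}$ be an expansion of $m_{sil}$. If $Nh(T)>q_0h(pT+1)$, there exist $c_{si}\in K_0$, not all zero, such that $\sum_{s,i}c_{si}\la_{sil}=0$ for all $l$. Let $M=\min_{s,i}v(a_sc_{si}^pu_i^p)$. By (\ref{additive}) and the definition of an expansion, the element
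$$
\sum\nolimits_{s,i}a_sc_{si}^pu_i^p=\sum\nolimits_l\left(\sum\nolimits_{s,i}c_{si}^pm_{sil}\right)u'_l
$$
has value at least $M-\eta+\tau_0$. Put $y_s=\sum_ic_{si}u_i$. By (\ref{binomial}), the same bound holds for $v(\sum a_sy_s^p)$. On the other hand, $\min_sv(a_sy_s^p)\le M+p\eta$. The $\sigma$-independence gives $\tau_0-\eta\le p\eta+\sigma$, against the choice of $\eta$. This proves the claim.

Now let $q$ be the largest integer such that $K$ contains $\ep$-independent families of $q$ elements for all $\ep>0$. By the claim, $1\le q\le p^dq_0$. There exists $\sigma\in\gq$, with $0<\sigma\le v(p)$, such that no family of $q+1$ elements is $\sigma$-independent. Take $\ep=\sigma/4$ and an $\ep$-independent family $b$ of $q$ elements.

For $a\in K^*$, the family $(b,-a)$ is not $\sigma$-independent. Thus, there exist $c\in K^q$ and $c_0\in K$ such that
$$
v(\Phi(c)-ac_0^p)>M+\sigma,\qquad M=\min\{v(ac_0^p),\,v(b_1c_1^p),\dots,v(b_qc_q^p)\}.
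$$
If $v(ac_0^p)>M+\ep$, then $M=\min_jv(b_jc_j^p)$ and $v(\Phi(c))>M+\ep$, which is impossible. Hence, $c_0\neq0$ and $v(\Phi(c/c_0)-a)>v(a)+\sigma-\ep$. Therefore, $b$ is a Frobenius basis of type $(\sigma/4,\sigma/2)$.
\end{proof}

\section{The Frobenius iteration}\label{secIter}

We fix a Frobenius basis $b$ of type $(\ep,\tau)$ with $q$ elements, and we keep the notation $f$, $A$, $\delta$, $w$ of section \ref{secNorms}.

\subsection{The Frobenius step}
Let $\al\le w$ be a split algebra norm on $A$, with orthogonal basis $e_1,\dots,e_n$. Write
$$
e_i^p=\sum\nolimits_lm_{il}\,e_l,\qquad m_{il}\in K,
$$
and choose an expansion $\la_{il}\in K^q$ of each $m_{il}$. For $a=\sum c_ie_i$, consider the vectors
$$
\ell_l(a)=\sum\nolimits_ic_i\la_{il}\in K^q,\qquad 1\le l\le n.
$$
Their coordinates $\ell_{jl}(a)$, for $1\le j\le q$, are linear forms on $A$. We define
$$
L(a)=\min_{j,l}\left\{v(b_j)+p\,v(\ell_{jl}(a))+\al(e_l)\right\},\qquad
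\be(a)=\frac1p\min\left\{L(a),\ p\al(a)+\tau\right\}.
$$

\begin{proposition}\label{step}
The mapping $\be$ is a split norm, and $\be\le w$. If $w\le\al+D$, then
$$
w\le\be+\max\left\{\frac{D+\ep}p,\ D-\frac{\tau-\ep}p\right\}.
$$
\end{proposition}

\begin{proof}
Take $a=\sum c_ie_i\ne0$, and put $a^*=\sum_l\Phi(\ell_l(a))\,e_l$. Since $b$ is $\ep$-independent,
\begin{equation}\label{star1}
L(a)\le\al(a^*)\le L(a)+\ep.
\end{equation}
We claim that
\begin{equation}\label{star2}
\al(a^p-a^*)\ge p\al(a)+\tau.
\end{equation}
From $\al(e_i^p)\ge p\al(e_i)$ we get $v(c_i^pm_{il})+\al(e_l)\ge p\al(a)$ for all $i,l$. Also, $v(\Phi(\la_{il}))=v(m_{il})$. Now consider the four elements
$$
a^p,\qquad \sum\nolimits_{i,l}c_i^pm_{il}\,e_l,\qquad \sum\nolimits_{i,l}\Phi(c_i\la_{il})\,e_l,\qquad a^*.
$$
The difference of two consecutive ones has $\al$-value at least $p\al(a)+\tau$. This follows from (\ref{binomial}) for the first difference, from the definition of an expansion for the second, and from (\ref{additive}) for the third. This proves (\ref{star2}).

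By (\ref{star1}) and (\ref{star2}),
$$
p\be(a)\le\min\{\al(a^*),\al(a^p-a^*)\}\le\al(a^p)\le w(a^p)=pw(a).
$$
Thus, $\be\le w$. In particular, $\be$ is finite outside $0$, and it is a split norm by Lemma \ref{gauss}(2). The same two relations give
$$
L(a)\ge\min\{\al(a^p),\,p\al(a)+\tau\}-\ep.
$$
Since $\al(a^p)\ge pw(a)-D$ and $p\al(a)\ge pw(a)-pD$, we obtain
$$
p\be(a)\ge pw(a)-\max\{D+\ep,\ pD-\tau+\ep\}.\qedhere
$$
\end{proof}

The \emph{Frobenius step} replaces $\al$ with the algebra norm $\hat\be$ of Lemma \ref{closure}.

\subsection{The algorithm}
For $0\le m<n$, we define
$$
\rho_m=\rho_m(f)=\sup\left\{w(g)\mid g\in\kx\mbox{ monic of degree }m\right\}.
$$

\begin{theorem}\label{main}
Let $\eta\in\gq$ be positive, and $D=\eta+\ep/(p-1)$. After at most
$$
p\,\delta/\tau+\log_p(1+\delta/\eta)+1
$$
Frobenius steps, we obtain a split norm $\al$ on $A$, with an orthogonal basis of monic polynomials $g_0,\dots,g_{n-1}$ of degrees $0,\dots,n-1$, such that
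$$
\al\le w\le\al+D,\qquad \al(g_m)\le w(g_m)\le\rho_m\le\al(g_m)+D.
$$
In particular, this basis is $D$-orthogonal for $w$. Each step requires $n^2$ expansions and $O\left(n^3(q+\log p+n\log n)\right)$ operations.
\end{theorem}

\begin{proof}
We start with $\al_0\left(\sum_{m<n}c_mx^m\right)=\min v(c_m)$. Since $f\in\oo[x]$ is monic, this is an algebra norm and $\al_0\le w$. The Vandermonde matrix of the roots has integral entries and its determinant has value $\delta/2$. By Cramer's rule, $w\le\al_0+\delta/2$.

Let $\al_i$ be the norm obtained after $i$ steps, and define
$$
E_0=\delta/2,\qquad E_{i+1}=\max\left\{E_i/p,\ E_i-\tau/(2p)\right\}.
$$
Since $\tau-\ep\ge\tau/2$, Proposition \ref{step} shows by induction that
$$
\al_i\le w\le\al_i+E_i+\ep/(p-1).
$$
We stop as soon as $E_i\le\eta$. Before this happens, the maximum is given at most $p\delta/\tau$ times by its second term, and at most $\log_p(1+\delta/\eta)+1$ times by its first term.

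A monic $g$ of degree $m$ is the sum of $g_m$ and a combination of $g_0,\dots,g_{m-1}$. Hence, $w(g)\le\al(g)+D\le\al(g_m)+D$. This gives the bounds on $\rho_m$.

Finally, the matrix $(m_{il})$ costs $O(n^3\log p)$ operations, an orthogonal basis of $\be$ costs $O(qn^3)$, and $\hat\be$ costs $O(n^4\log n)$.
\end{proof}

By Lemma \ref{improve}, the error $D$ may be taken arbitrarily small, and the basis required for a given error does not depend on $f$. Over perfect fields of characteristic $p$ and over perfectoid fields, the basis $b=(1)$ serves for all errors. If $\tau=\infty$, the number of steps is logarithmic in $\delta/\eta$.

The theorem also computes the integral closure $\oo_A=\{w\ge0\}$ of $\oo$ in $A$, up to a prescribed error. Indeed, the ring $B=\{\al\ge0\}$ satisfies $c\,\oo_A\subset B\subset\oo_A$ whenever $v(c)\ge D$.

\section{Computation of limit key polynomials}\label{secKeys}

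In this section, $f$ is irreducible over $\kh$ and $\te$ is one of its roots. Thus, $w(g)=v(g(\te))$.

\subsection{Key polynomials and distances}
For a monic non-constant $g\in\kh[x]$, we denote
$$
\wt(g)=v(g(\te))/\deg(g),\qquad \dd(g)=\max\{v(\te-\xi)\mid g(\xi)=0\}.
$$
The \emph{Okutsu invariants} that we compute are the distances
$$
d_m=\sup\{\dd(g)\mid g\in\kx\mbox{ monic},\ 1\le\deg(g)\le m\},\qquad 1\le m<n.
$$
For instance, $d_1$ measures the distance from $\te$ to $K$, and $d_{n-1}$ is the main invariant of $\te$. An integer $2\le m<n$ is a \emph{jump} if $d_m>d_{m-1}$.

For $s\in\gq$, let $\omega_s$ be the valuation on $\kx$ extending $v$ whose value on a monic polynomial with roots $\xi_1,\dots,\xi_m$ is
\begin{equation}\label{omega}
\omega_s(g)=\sum\nolimits_i\min\{s,\,v(\te-\xi_i)\}.
\end{equation}
These valuations increase with $s$, towards the valuation $g\mapsto v(g(\te))$. We recall three notions.
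\begin{itemize}
\item A monic $\phi\in\kx$ is an \emph{abstract key polynomial} for $\te$ if $\dd(\phi)>\dd(g)$ for all monic non-constant $g\in\kx$ of smaller degree \cite{Nov}.
\item A monic $\phi\in\kx$ of minimal degree such that $\omega_s(\phi)<v(\phi(\te))$ is a MacLane-Vaqui\'e key polynomial for $\omega_s$ \cite[Thm. 1.15]{Vaq}.
\item For $r\in\R$, a polynomial is \emph{unstable} for the family $(\omega_s)_{s<r}$ if its value is not eventually constant. A \emph{limit key polynomial} for this family is a monic unstable polynomial of minimal degree \cite[Sec. 3.2]{AGNPRW}.
\end{itemize}

Weights and distances are related by the function
$$
\Psi(s)=\frac1n\sum\nolimits_j\min\{s,v(\te-\te_j)\}=\frac1n\min_{1\le i\le n}\{v(f_i(\te))+is\},
$$
where $f(x+y)=\sum f_i(x)y^i$. It is an increasing piecewise linear bijection of $\R$, with slopes at least $1/n$. It is computed from $n$ resultants, because $n\,v(f_i(\te))=v(\op{Res}(f,f_i))$. The next lemma is a form of a classical argument in the theory of Okutsu frames; cf. \cite{AGNR}.

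\begin{lemma}\label{psi}
Let $W_m=\max\{\rho_j/j\mid 1\le j\le m\}$. Then, $W_m=\Psi(d_m)$ for $1\le m<n$. Moreover, $\wt(h)\le W_m$ for all monic $h\in\kh[x]$ with $1\le\deg(h)\le m$.
\end{lemma}

\begin{proof}
The last statement holds because $K$ is dense in $\kh$ and $h(\te)\ne0$.

Let $h\in\kh[x]$ be monic irreducible, and let $\xi$ be a root with $v(\te-\xi)=\dd(h)$. By conjugation over $\kh$, we have $v(\te_j-\xi)\le\dd(h)$ for all $j$. Hence, $v(\te_j-\xi)=\min\{\dd(h),v(\te-\te_j)\}$. Computing $v(\op{Res}(f,h))$ in two ways, we get
$$
\wt(h)=v(f(\xi))/n=\Psi(\dd(h)).
$$

Now let $g\in\kx$ be monic, with $1\le\deg(g)\le m$. Its weight is an average of the weights of its irreducible factors over $\kh$, and the largest of these is $\Psi(\dd(g))$. Thus, $\wt(g)\le\Psi(\dd(g))\le W_m$. The result follows by taking the supremum over $g$.
\end{proof}

\subsection{The acceptance test}
Let $\al$, $D$ and $g_0,\dots,g_{n-1}$ be given by Theorem \ref{main}, and put
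$$
W'_m=\max\{\al(g_j)/j\mid 1\le j\le m\}.
$$
We say that an integer $2\le m<n$ is \emph{accepted} if $\al(g_m)/m>W'_{m-1}+D$.

\begin{theorem}\label{keys}\mbox{}
\begin{enumerate}
\item For $1\le m<n$, we have $0\le d_m-\Psi^{-1}(W'_m)\le nD$.
\item Every accepted integer is a jump. Every jump with $d_m-d_{m-1}>2nD$ is accepted.
\item If $m$ is accepted, then $g_m$ is irreducible over $\kh$, and it is an abstract key polynomial for $\te$.
\item Let $m$ be accepted and $r=d_{m-1}$. If the supremum defining $d_{m-1}$ is not attained, then $g_m$ is a limit key polynomial for $(\omega_s)_{s<r}$. Otherwise, $g_m$ is a MacLane-Vaqui\'e key polynomial for $\omega_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $W'_m\le W_m\le W'_m+D$. Thus, (1) follows from Lemma \ref{psi}.

If $m$ is accepted, then $\wt(g_m)>W_{m-1}$. Since all monic polynomials of smaller positive degree over $\kh$ have weight at most $W_{m-1}$, the polynomial $g_m$ is irreducible over $\kh$. By the proof of Lemma \ref{psi}, $\Psi(\dd(g_m))=\wt(g_m)$, so that $\dd(g_m)>d_{m-1}$. This proves (3) and the first half of (2).

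If $d_m-d_{m-1}>2nD$, then $W_m>W_{m-1}+2D$. Hence, $W_m=\rho_m/m$ and
$$
\al(g_m)/m\ge W_m-D>W_{m-1}+D\ge W'_{m-1}+D.
$$
This ends the proof of (2).

By (\ref{omega}), a monic $g$ is unstable for $(\omega_s)_{s<r}$ if and only if $\dd(g)\ge r$. If $r$ is not attained in degree less than $m$, then $g_m$ has minimal degree among these polynomials. If $r$ is attained, it belongs to $\gq$. The inequality $\omega_r(g)<v(g(\te))$ is equivalent to $\dd(g)>r$, and $g_m$ has minimal degree among the polynomials satisfying it. This proves (4).
\end{proof}

Thus, the distances are approximate, but the key polynomials are exact and certified. When $\tau=\infty$, the number of Frobenius steps needed to detect a jump is logarithmic in the inverse of its size.

\begin{example}
Let $K$ be the perfect closure of $\F_p(t)$, with the $t$-adic valuation. Take a prime $l\ne p$, a root $\zeta$ of $x^p-x-t^{-1}$, and
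$$
\te=t\,(\zeta+t^{1/l}),\qquad n=pl.
$$
The refinement process produces the linear polynomials $x-t(t^{-1/p}+\cdots+t^{-1/p^i})$ for $i=1,2,\dots$, and it never stops.

We have $v(\zeta-c)<0$ for all $c\in\kh$. The ball $v(x-\zeta)\ge0$ is stable under conjugation over $\kh$, so that it contains no element of degree less than $p$: it would also contain the mean of its conjugates. Hence, $d_{p-1}=1$ is not attained, whereas $d_p\ge1+1/l$. For any $\eta<1/(2nl)$, our algorithm accepts $m=p$ and returns a limit key polynomial $g_p$, after $O(\log(1+\delta/\eta)+1)$ steps.
\end{example}

\begin{remark}\label{zerolength}
An abstract key polynomial of degree $2\le m<n$ may exist although $m$ is not a jump. This happens precisely when $d_m=d_{m-1}$ and this supremum is attained in degree $m$ but not in smaller degree. Theorem \ref{keys} does not detect these degrees, and it does not decide which case of (4) occurs. Both questions ask whether a supremum is attained, and this cannot be read from its approximations.
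\end{remark}

\section{The Frobenius volume}\label{secVol}

We now determine the information needed to construct Frobenius bases. A valued field is \emph{computable} if it is countable, with computable field operations, decidable equality and decidable valuation ring. We normalize $v$ so that $1\in\g$. Then, the values of $v$ can be compared exactly, and approximated by rational numbers. An object is \emph{computable from} a real number if it is produced by an algorithm which may ask for arbitrarily good rational approximations to that number.

Let $\rho(f)=\rho_0(f)+\cdots+\rho_{n-1}(f)$. If $K$ has a Frobenius basis, then Theorem \ref{main} and Lemma \ref{volume} show that $\rho(f)=\vol(w)$.

\begin{theorem}\label{onereal}
Let $(K,v)$ be computable, with a Frobenius basis $b$ of type $(\ep_0,\tau)$ and Frobenius volume $\vv$.
\begin{enumerate}
\item Given $f$ and $\eta>0$, an $\eta$-orthogonal basis of $(A,w)$ and approximations with error at most $\eta$ to all $\rho_m(f)$ are computable from $\vv$.
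\item There exists a monic separable $f_0\in\oo[x]$ such that $\vv$ is computable from $\rho(f_0)$.
\end{enumerate}
In particular, there is an algorithm approximating the numbers $\rho_m(f)$ for all $f$ if and only if $\vv$ is a computable real number.
\end{theorem}

\begin{proof}
Expansions with respect to $b$ are found by enumeration of $K^q$. Given a small $\ep>0$, we enumerate the bases $U$ of $K^q$ until the approximations to $\vv$ certify that $\vv<N_b[U]+\ep/p$. By Lemmas \ref{volume} and \ref{improve}, we get a Frobenius basis of type $(\ep,\tau/2)$. Now, (1) follows from Theorem \ref{main}.

For (2), we deform the $p$-th roots of the $b_j$ into separable elements, in the spirit of \cite{Ku10}. Take $\pi\in K^*$ of value so large that each polynomial $y^p-\pi y-b_j$ is separable and all its roots $\xi_j$ satisfy $v(\xi_j^p-b_j)>v(b_j)+\ep_0$. The algebra
$$
A_0=K[y_1,\dots,y_q]/\left(y_j^p-\pi y_j-b_j\right)_{1\le j\le q}
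$$
is \'etale. Since $K$ is infinite, it is isomorphic to $\kx/(f_0)$ for some monic separable $f_0\in\oo[x]$. By (\ref{binomial}), for all $c\ne0$ and all choices of the roots,
$$
v\left(\left(\sum\nolimits_j c_j\xi_j\right)^p-\Phi(c)\right)>\min_jv(b_jc_j^p)+\ep_0\ge v(\Phi(c)).
$$
Therefore, $w\left(\sum c_jy_j\right)=N_b(c)$.

Given $\eta>0$, we use $\rho(f_0)=\vol(w)$ to find an $\eta$-orthogonal basis of $A_0$ by enumeration. It defines a split norm $\al$ with $\al\le w\le\al+\eta$. By Lemma \ref{gauss}(2), we compute an orthogonal basis $U$ for the norm $c\mapsto\al(\sum c_jy_j)$. Then, $U$ is $\eta$-orthogonal for $N_b$, and $0\le\vv-N_b[U]\le q\eta$.
\end{proof}

\begin{example}\label{type4}
Let $F$ be an algebraic closure of $\F_p(t)$, with an extension of the $t$-adic valuation, and let $l\ne p$ be a prime. Take rational numbers $\ga_1<\ga_2<\cdots$, with finite supremum $r$, whose denominators are strictly increasing powers of $l$. Put $z_i=t^{\ga_1}+\cdots+t^{\ga_i}$.

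If $c\in F$ satisfies $v(c-z_i)>\ga_i$, the action of inertia shows that its degree over $\F_p(t)$ is at least the denominator of $\ga_i$. Hence, $v(z_i-c)$ is eventually constant for each $c\in F$. Taking this constant as $v(z-c)$, we obtain an immediate extension of $v$ to the rational function field
$$
K=F(z).
$$
The values $v(z-c)$ have supremum $r$, which is not attained. Since $\g=\Q$ and $k=\overline{\F}_p$, every non-trivial finite extension of $\kh$ has defect.

Let us compute $\vv$. By factorization into linear terms, $v(dg/dz)\ge v(g)-r$ for all $g\in K$. Take $c\in F$ and $\kappa=r-v(z-c)$. The $K^p$-linear operator $(z-c)\,d/dz$ lowers values by at most $\kappa$, and it acts on $(z-c)^jK^p$ as multiplication by $j$. The projections onto these $p$ eigenspaces are polynomials of degree $p-1$ in the operator, with coefficients in $\F_p$. Hence,
$$
1,\ z-c,\ \dots,\ (z-c)^{p-1}
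$$
is a Frobenius basis of type $(\ep,\infty)$, for all rational $\ep\ge(p-1)\kappa$.

Let $b$ be this basis for $c=0$. The basis attached to an arbitrary $c$ is the image under $\Phi$ of a unitriangular basis $U$ of $K^p$, which is $(\ep/p)$-orthogonal and has $N_b[U]=(p-1)v(z-c)/2$. Letting $\kappa$ tend to zero, we get
$$
\vv=(p-1)\,r/2.
$$

If the sequence $(\ga_i)$ is computable, then $(K,v)$ is computable: $v(z-c)=v(z_i-c)$ for the first $i$ such that $v(z_i-c)<\ga_{i+1}$. However, the supremum of such a sequence need not be computable \cite{Sp}. Thus, the number $\vv$ cannot be dropped from Theorem \ref{onereal}(1).
\end{example}

\section{Factorization over the henselization}\label{secFact}

\subsection{Separation of roots in rank one}\label{subsecSep}
In this subsection, $v$ has rank one and arbitrary residue characteristic. Let $f\in\kx$ be monic and separable. After scaling $x$, we may assume that $f\in\oo[x]$. For two different roots $\te,\te'$, we define
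$$
\iota(\te,\te')=\inf_{0\ne a\in A}\left\{v(a(\te)-a(\te'))-w(a)\right\}\ \ge0.
$$
A \emph{separator} of this pair is a non-zero $a\in A$ such that $v(a(\te)-a(\te'))=w(a)$.

\begin{definition}\label{indep}
We say that $f$, or the algebra $A$, has \emph{independent defect} if some pair of roots has $\iota(\te,\te')=0$ and no separator.
\end{definition}

For a Galois defect extension of degree $p$, this is the definition of Kuhlmann and Rzepka \cite[Sec. 1]{KR}, which goes back to \cite{Ku10}. Recall that $f$ is \emph{defectless} if each field factor of $A\otimes\kh$ has degree equal to the product of its ramification index and its residual degree.

\begin{lemma}\label{separators}\mbox{}
\begin{enumerate}
\item If $(u_i)$ is an $\eta$-orthogonal basis of $(A,w)$, then
$$
\iota(\te,\te')\le\min_i\{v(u_i(\te)-u_i(\te'))-w(u_i)\}\le\iota(\te,\te')+\eta.
$$
\item A defectless polynomial has no independent defect.
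\item A pair has a separator if its roots are not conjugate over $\kh$, or if $\op{char}k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the minimum in (1). For $a=\sum c_iu_i$, we have
$$
v(a(\te)-a(\te'))\ge\min_iw(c_iu_i)+\mu\ge w(a)-\eta+\mu.
$$
This proves (1).

For the rest, we use the density of $A$ in $A\otimes\kh$. If $f$ is defectless, each field factor of $A\otimes\kh$ has an orthogonal basis, formed by products of representatives of the value classes and lifts of a residual basis. A small perturbation of the union of these bases is an orthogonal basis of $A$. By (1), all infima are attained. This proves (2).

Non-conjugate roots are separated by an approximation to an idempotent. Finally, let $\op{char}k=0$ and let $\te,\te'$ be conjugate. Let $c$ be the mean of the conjugates of $\te$ lying in the ball $v(x-\te)\ge v(\te'-\te)$. It lies in this ball, and it is fixed by all $\kh$-automorphisms sending $\te$ into the ball. Hence, $\te-c$ belongs to $\kh(\te)$, and the embedding $\te\mapsto\te'$ sends it to $\te'-c$. It follows that $v(\te-c)=v(\te-\te')$. We extend $\te-c$ by zero to the other factors of $A\otimes\kh$, and approximate it in $A$ to get a separator.
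\end{proof}

Let $I$ be the inertia group of $K^{\op{sep}}/\kh$. We use two facts from ramification theory \cite[Ch. 5]{EP}. The absolute Galois group of a henselian field maps onto that of its residue field. Also, $I$ maps onto $\op{Hom}(\gq/\g,\overline k^*)$, by sending $\sigma$ to the character $v(u)\mapsto\overline{\sigma(u)/u}$.

By the first fact, two roots lie in the same $I$-orbit if and only if $\overline{a(\te)}=\overline{a(\te')}$ for all $a\in A$ with $w(a)\ge0$. Thus, the $I$-orbits are the geometric points of the largest \'etale $k$-subalgebra $A'$ of
$$
\{w\ge0\}/\{w>0\}.
$$
In particular, a pair without separator lies in a single $I$-orbit.

\begin{lemma}\label{inertia}
Let $a_1,\dots,a_s$ be non-zero elements of $A$, including a separator for each pair that has one. For a root $\te$, let $S(\te)=\{j\mid v(a_j(\te))=w(a_j)\}$.

Two roots $\te,\te'$ lie in the same $I$-orbit if and only if $S(\te)=S(\te')=:S$ and the character
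$$
\chi\colon\Z^S\longrightarrow\overline k^*,\qquad \nu\longmapsto\prod\nolimits_{j\in S}\overline{\left(a_j(\te')/a_j(\te)\right)}^{\,\nu_j},
$$
is trivial on the lattice $\Lambda=\{\nu\in\Z^S\mid\sum\nu_jw(a_j)\in\g\}$.
\end{lemma}

\begin{proof}
For $\nu\in\Lambda$, the product $\prod a_j(\te)^{\nu_j}$ is a unit times an element of $K^*$. Hence, the conditions are necessary.

Conversely, $\chi$ induces a character of $\Z^S/\Lambda\subset\gq/\g$, which extends to $\gq/\g$ because $\overline k^*$ is divisible. Take $\sigma\in I$ inducing this extension. Then,
$$
v(a_j(\sigma\te)-a_j(\te'))>w(a_j),\qquad 1\le j\le s.
$$
Therefore, either $\sigma\te=\te'$ or this pair has no separator. In both cases, $\te'$ lies in the $I$-orbit of $\te$.
\end{proof}

\subsection{Valuations of higher rank}
Now let $K$ have finite transcendence degree over its prime field, and let $v$ be any non-trivial valuation on $K$. Its rank $r$ is finite. Put $K_1=K$, let $v_1$ be the rank-one coarsening of $v$, and let $K_2$ be its residue field. Then, $v$ induces a valuation $\bar v$ of rank $r-1$ on $K_2$. Continuing in this way, we obtain the \emph{components}
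$$
(K_1,v_1),\ \dots,\ (K_r,v_r),\qquad K_{r+1}=k.
$$
They have rank one, and finite transcendence degree over their prime fields. By Theorem \ref{existence}, those of positive residue characteristic have a Frobenius basis. We fix one for each of them.

For a separable $f\in\kx$, put $A_1=A$ and $A_{i+1}=A_i'$, the \'etale $K_{i+1}$-algebra attached to $A_i$ and $v_i$ in section \ref{subsecSep}. We say that $f$ has \emph{independent defect} if some $A_i$ has independent defect with respect to $v_i$.

Again, a defectless $f$ has no independent defect. In fact, let $e_j$ and $k_j$ be the ramification indices and the residue fields of the extensions of $v_1$ to the factors of $A$. Let $\Sigma(\,\cdot\,)$ denote the sum, over all extensions of a valuation, of the products of ramification index and residual degree. Then,
$$
\Sigma(A,v)=\sum\nolimits_je_j\,\Sigma(k_j,\bar v)\le\sum\nolimits_je_j\,[k_j\colon K_2]\le n.
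$$
If equality holds, then $A_1$ is defectless for $v_1$, and each $k_j$ is defectless for $\bar v$. The latter property passes to subfields, hence to $A_2$. We conclude by induction and Lemma \ref{separators}(2).

\begin{theorem}\label{factor}
Let $(K,v)$ be as above and computable. Suppose that the usual residual routines are available:
\begin{itemize}
\item for each $i$, we can decide whether an element of $v_i(K_i^*)\otimes\Q$ belongs to $v_i(K_i^*)$;
\item we can factorize polynomials over the finite extensions of $k$.
\end{itemize}
Then, the factorization over $\kh$ of every separable $f\in\kx$ without independent defect is computable from the Frobenius volumes of the components of positive residue characteristic.
\end{theorem}

\begin{proof}
A computable valued field embeds computably into a computable valued algebraic closure $\kb$ (see \cite{HT}). We find the roots of $f$ in $\kb$ by enumeration. It suffices to split them into conjugacy classes over $\kh$, because the irreducible factors are the products of the $x-\te$ over these classes.

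The components are computable. Indeed, for a proper convex subgroup $H\subset\gq$, fix a non-negative $\ga$ generating $H$ as a convex subgroup, and a positive $\ga'$ generating the next one. An element $h$ lies in $H$ if and only if $|h|\le N\ga$ for some integer $N$, and it lies outside if and only if $N|h|\ge\ga'$ for some integer $N$.

Let us compute the orbits of the inertia group $I$ of $v_1$. For each pair of roots, we run two processes in parallel. The first one enumerates $A$ and stops when it finds a separator. The second one, used only if $\op{char}K_2>0$, computes $\eta$-orthogonal bases for $\eta=1,1/2,1/4,\dots$ by Theorem \ref{onereal}, and stops when the minimum in Lemma \ref{separators}(1) exceeds $\eta$. It stops if and only if $\iota(\te,\te')>0$, and then there is no separator.

One of the processes stops, by the hypothesis on $f$ if $\op{char}K_2>0$, and by Lemma \ref{separators}(3) otherwise. Thus, we obtain elements $a_1,\dots,a_s$ as in Lemma \ref{inertia}. The lattices $\Lambda$ contain $n!\,\Z^S$, so that they are computed by finitely many membership tests. This determines the $I$-orbits, which are the geometric points of $A_2$.

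The decomposition group of $v$ is the inverse image, in the decomposition group of $v_1$, of the decomposition group of $\bar v$. Hence, two roots are conjugate over $\kh$ if and only if the corresponding points of $A_2$ are conjugate over the henselization of $(K_2,\bar v)$.

If $r=1$, we find by enumeration finitely many integral elements of $A$ whose residues distinguish all $I$-orbits. Each orbit gives a tuple of residues in $\overline k$, and the conjugacy of these tuples over $k$ is decided by successive factorizations.

If $r>1$, the field $K_2$ is infinite, so that a single $v_1$-integral $a\in A$ distinguishes all orbits. We find it by enumeration. If $\op{char}K_2=p>0$, we replace $a$ with $a^{p^j}$, for $p^j\ge n$, so that its residue lies in $A_2$. Taking one root $\te$ from each orbit, the polynomial
$$
f_2=\prod\nolimits_\te\left(x-\overline{a(\te)}\right)\in K_2[x]
$$
defines $A_2$. It has no independent defect for $\bar v$, and we conclude by induction on $r$.
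\end{proof}

\subsection{Fields where all extensions have defect}

\begin{corollary}\label{irrational}
Let $K=F(z)$ be the field of Example \ref{type4}, for a computable sequence $(\ga_i)$ whose supremum $r$ is a computable irrational number. Then, there is an algorithm that factorizes over $\kh$ every separable polynomial in $\kx$.
\end{corollary}

\begin{proof}
By Theorem \ref{factor}, it suffices to show that no $f$ has independent defect. Let $L$ be the splitting field of $f$ over $\kh$. By Kuhlmann's henselian rationality theorem \cite{Ku19}, the henselization of an immediate function field in one variable over an algebraically closed field $F$ has the form $F(y)^h$. Thus, $L=F(y)^h$ for some $y$. The values $v(y-c)$, for $c\in F$, have no maximum; let $r'$ be their supremum.

Each $1/(y-c)$ is the sum of a geometric series in $y-c'$, for any $c'\in F$ closer to $y$. Hence, $F[y]$ is dense in $L$, and there is a polynomial $P$ over $F$ with $v(z-P(y))>r$. In particular, $\sup_{a\in F}v(P(y)-a)=r$.

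By factorization into linear terms, any non-zero polynomial $Q$ over $F$ satisfies $v(Q(y)-Q(c))>v(Q(y))$ as soon as $v(y-c)$ is large enough. Applied to $Q=P-a$, this shows that $v(P(y)-P(c))$ tends to $r$ when $v(y-c)$ tends to $r'$. Applied to the Taylor coefficients of $P$, it shows that eventually
$$
v(P(y)-P(c))=\ga+h\,v(y-c),
$$
for a fixed $\ga\in\Q$ and a fixed integer $h\ge1$. Thus, $r=\ga+hr'$, and $r'$ is finite and irrational.

Take $1\ne\sigma\in\op{Gal}(L/\kh)$. Since $\sigma$ fixes $F$, we have $v(\sigma y-y)\ge v(y-c)$ for all $c\in F$. As $v(\sigma y-y)$ is rational, the number $s=v(\sigma y-y)-r'$ is positive. The inequality $v(\sigma u/u-1)\ge s$ holds for $u=y-c$, hence for all $u\in F(y)^*$, and by density for all $u\in L^*$. Therefore, $\iota(\te,\sigma\te)\ge s>0$ whenever $\sigma\te\ne\te$. Non-conjugate roots have a separator by Lemma \ref{separators}(3).
\end{proof}

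\begin{remark}
The hypothesis on independent defect cannot be removed by any algorithm that works uniformly from the field and its Frobenius volume. Consider $f=x^p-x-z$ over a field of Example \ref{type4}. If $r>0$, then $f$ splits over $\kh$, by Hensel's lemma.

If $r\le0$, then $f$ has no root in $\kh$. Otherwise, there would be $P\in F[X]$ such that $G=P^p-P-X$ has $v(G(z))>0$. Since $v(z-c)<0$ for all $c\in F$, all coefficients of $G(z+Y)$ would have positive value. Then, $Q(Y)=P(z+Y)-P(z)$ would be integral, with $\overline Q^p-\overline Q=Y$, which is impossible.

Given a Turing machine, take $\ga_i=-l^{-i}$ as long as it has not halted. If it halts at step $s$, continue with $\ga_i=l^{-s}-l^{-i}$ for $i>s$. The field and the number $r$ are computable uniformly in the machine, and $f$ splits if and only if the machine halts.
\end{remark}

\end{document}
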